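\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}
\title{\textbf{Oscillatory Growth of Arbitrary Order: Attainable Waveforms and a Sharp Law for the Harmonics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}\\
The quadratic class of phenomenological universalities is known to give sustained and damped oscillations, but only of one shape, and with a singular growth rate in every cycle. Here the classes of all orders are studied, with a specific growth rate that may be complex and with the size of the system given by a modulus. A necessary and sufficient condition is obtained for a sustained or damped waveform to be reproduced to arbitrary accuracy by smooth solutions: a power series built from its Fourier coefficients must be one-to-one in the unit disc. The limitation imposed by a finite order is then found. In the class of order $N$, the largest ratio of the $n$-th harmonic of the logarithmic size to its fundamental is $1-(C_n+o(1))/\ln N$. The constants are explicit, with $C_2=4$ and $C_3=2\pi^2/3$. Both results hold for real as well as complex phenomenological coefficients.\\

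\noindent\textbf{Keywords:}\\
Phenomenological universality, Oscillatory growth, Damping, Harmonics, Univalent function.

\section{Introduction}
Systems with unrelated mechanisms often grow along curves of the same shape. The scheme of Castorina, Delsanto and Guiot \cite{CDG} organizes such curves by expanding the rate of change of the specific growth rate in powers of that rate. Truncation at order $N$ defines the class $UN$. The first two orders contain the laws of Gompertz \cite{Gompertz} and of West \emph{et al.} \cite{West}. A scheme of this kind is useful for data analysis to the extent that one knows which curves it contains, and at which order they appear.

Many measured curves oscillate, tumour spheroids being one example \cite{Chignola}. Cyclic terms were considered within the scheme in \cite{DGG}, and its extension to complex variables was applied to oscillating and concurrent growth in \cite{Delsanto,Barberis}. Biswas, Poria and Patra \cite{BPP,BPP2} showed that a real quadratic expansion with a constant term yields curves proportional to $e^{-\sigma\tau}|\cos(\Omega\tau-\gamma)|^{1/b_2}$. They thereby obtained one class with constant amplitude and one with damping. The later treatments \cite{BPP3,Molski} also work with at most quadratic terms.

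Two limitations remain. In the curves of \cite{BPP} the size vanishes, and the specific growth rate diverges, once in every cycle. Their shape is also rigid: the $n$-th harmonic of the logarithmic size is always $1/n$ times the fundamental. To our knowledge, it has not been determined which oscillations the higher classes add.

The present paper answers this question for oscillations free of singularities. Theorem 1 characterizes the waveforms that the whole hierarchy can approach. Theorem 2 gives the sharp asymptotic size of each harmonic at order $N$. It shows that the ratio $1/n$ can be raised towards $1$ but not beyond, and that coming within $\eta$ of this limit needs an order exponentially large in $1/\eta$.

The tools come from complex analysis. The description of a periodic orbit of a holomorphic equation in Lemma 1 is classical \cite{BT,BD}. The ceiling $1$ is de Branges' theorem \cite{dB}, once the problem has been translated. Lemma 4 adapts Lehto's use of the Schwarz lemma for quasiconformal deformations \cite{Lehto}, and the estimate in a narrow channel follows the method of Ahlfors and Carleman \cite{GM}. A qualitative approximation theorem in the spirit of Theorem 1 is known for Julia sets \cite{Lindsey}. The contributions of this paper are the characterization and, above all, the logarithmic law with its exact constants.

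The rest of the paper has three parts. Sec.~2 sets up the formalism and derives the results. Sec.~3 compares them with the quadratic classes and considers their meaning for data. Sec.~4 concludes.

\section{Phenomenological approach to oscillations of arbitrary order}
In adimensional variables the class $UN$ is defined by \cite{CDG,BPP}
\begin{equation}
\frac{dy}{d\tau}=ay,\qquad \frac{da}{d\tau}=-\varphi(a),\qquad \varphi(a)=\sum_{m=0}^{N}b_ma^m .
\label{model}
\end{equation}
Here $a$ is the specific growth rate, and any of the $b_m$ may vanish. A real solution $a$ is monotone as long as it is finite, so it cannot oscillate smoothly at any order. We therefore allow complex $a$, as in \cite{Delsanto,Barberis}, and take $|y|$ as the size. Time is real, and the initial values $a(0)$ and $y(0)\neq0$ are free.

A non-constant periodic solution $a(\tau)$, finite for all real $\tau$, will be called an \emph{oscillatory regime}. If its least period is $2\pi/\omega$, then
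\begin{equation}
\ln|y|=x_0-\sigma\tau+X(\tau),\qquad X(\tau)=\RE\sum_{n\ge1}z_ne^{in\omega\tau}.
\label{wave}
\end{equation}
The size is thus smooth and strictly positive. The oscillation is sustained when the damping factor $\sigma$ is zero, and $|z_n|$ is the amplitude of the $n$-th harmonic. A holomorphic function is called \emph{univalent} if it is one-to-one, and $\D$ denotes the open unit disc.

\begin{theorem}
Let $x(\tau)=x_0-\sigma\tau+X(\tau)$, where $X$ is a non-constant real function of least period $2\pi/\omega$, square integrable over a period, with Fourier series as in (\ref{wave}). Then $x$ is a limit of curves $\ln|y|$ of oscillatory regimes, in mean square over the whole time axis, if and only if
\begin{equation}
h(w)=\sum_{n\ge1}nz_nw^n
\label{h}
\end{equation}
is univalent in $\D$. In that case the regimes can be chosen with real coefficients $b_m$ and with exactly the given $\sigma$ and $\omega$. If $X$ is continuous, they can be chosen to converge uniformly for all $\tau$.
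\end{theorem}

\begin{theorem}
Fix $n\ge2$, and let $M_n(N)$ be the supremum of $|z_n/z_1|$ over the oscillatory regimes of $UN$ with complex coefficients. Then $M_n(N)<1$ for every $N$, and
\begin{equation}
M_n(N)=1-\frac{C_n+o(1)}{\ln N}\qquad(N\to\infty),
\label{law}
\end{equation}
where
\begin{equation}
C_n=\frac1{2n}\Big(\int_0^\pi\sqrt{W_n(\theta)}\,d\theta\Big)^2,\qquad
W_n(\theta)=\Big(n-\frac{\sin n\theta}{\sin\theta}\Big)\cot^2\frac\theta2 .
\label{Cn}
\end{equation}
The same asymptotic formula holds if the $b_m$ are required to be real and $\sigma,\omega$ are prescribed.
\end{theorem}

The derivations use the class $\cS$ of univalent functions $f(w)=w+f_2w^2+\cdots$ on $\D$. This class is compact. Each member covers the disc of radius $1/4$ about $0$ and satisfies $|f'(w)|\le2(1-|w|)^{-3}$ \cite{Duren}. By de Branges' theorem \cite{dB}, $|f_n|\le n$, with equality only for rotations of the Koebe function
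\[
k(w)=\frac{w}{(1-w)^2},\qquad k(\D)=\C\setminus(-\infty,-1/4].
\]
Let $\cS_N$ consist of those $f\in\cS$ that are univalent in a neighbourhood of $\overline\D$ and satisfy
\begin{equation}
wf'(w)=P(f(w))
\label{P}
\end{equation}
for a polynomial $P$ of degree at most $N$. This set is preserved by $f(w)\mapsto f(\lambda w)/\lambda$ for $0<|\lambda|\le1$. Below, $A$ denotes a positive constant that may change from line to line and is independent of the quantities tending to a limit.

\begin{lemma}
Up to complex conjugation of (\ref{model}), the oscillatory regimes of $UN$ are exactly
\[
a=c+\kappa f(e^{i\omega\tau}),\qquad \varphi(a)=-i\omega\kappa P\Big(\frac{a-c}{\kappa}\Big),
\]
with $f\in\cS_N$, $c\in\C$, $\kappa\ne0$ and $\omega>0$. Moreover,
\begin{equation}
\sigma=-\RE c,\qquad \omega=|\varphi'(c)|,\qquad z_n=\frac{\kappa f_n}{in\omega}.
\label{dict}
\end{equation}
\end{lemma}
\begin{proof}
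The orbit is an analytic Jordan curve. Conjugation does not change $|y|$, so we may assume that it is traversed anticlockwise. Its tangent $-\varphi$ turns once, so $\varphi$ has exactly one zero $c$ inside, and this zero is simple. The residue theorem gives $2\pi/\omega=-\oint da/\varphi=-2\pi i/\varphi'(c)$, that is, $\varphi'(c)=-i\omega$. Hence
\[
w(a)=\exp\Big(-i\omega\int_{a(0)}^a\frac{da'}{\varphi(a')}\Big)
\]
is single valued and holomorphic near the closed interior, and it vanishes at $c$. On the orbit it equals $e^{i\omega\tau}$. By the argument principle it maps a neighbourhood of the closed interior conformally onto a neighbourhood of $\overline\D$. Write its inverse as $c+\kappa f$. Differentiation gives (\ref{P}), and integration of $\RE a$ gives (\ref{dict}). The converse follows by substitution.
\end{proof}

In particular,
\begin{equation}
|z_n/z_1|=|f_n|/n<1 .
\label{ratio}
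\end{equation}
The next lemma turns an approximate solution of (\ref{P}) into an exact one.

\begin{lemma}
Let $f\in\cS$ be univalent near $\overline\D$. Let $P$ have degree at most $N$, with $P(0)=0$ and $P'(0)=1$. Suppose that, for some $0<\delta\le1/2$,
\[
|P(f(w))-wf'(w)|\le\delta|f'(w)|\qquad(|w|=1).
\]
Put $r=e^{-3\delta}$. Then there is $\tilde f\in\cS_N$, with polynomial $P(r\xi)/r$, such that $|\tilde f_n-f_n|\le A\delta$, where $A$ depends only on $n$. For fixed $f$, $\tilde f\to f$ uniformly on $\overline\D$ as $\delta\to0$.
\end{lemma}
\begin{proof}
Write $P(f(w))=wf'(w)(1+\Delta(w))$. Then $\Delta(0)=0$, and the Schwarz lemma gives $|\Delta(w)|\le\delta|w|$. Define
\[
G(w)=w\exp\Big(-\int_0^w\frac{\Delta(v)}{1+\Delta(v)}\frac{dv}v\Big).
\]
Since $wG'/G=1/(1+\Delta)$ has positive real part, $G$ is starlike and hence univalent. Also $|\ln(G(w)/w)|\le2\delta$, so $G(\D)$ contains the disc of radius $e^{-2\delta}$ about $0$. Thus $J(w)=G^{-1}(rw)$ is univalent near $\overline\D$. On $\overline\D$ it satisfies
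\[
|J(w)|\le|w|,\qquad |J(w)-w|\le5\delta,\qquad wJ'=J\,(1+\Delta(J)).
\]
The function $\tilde f=(f\circ J)/r$ therefore obeys $w\tilde f'=P(r\tilde f)/r$, and it tends uniformly to $f$ as $\delta\to0$. The coefficient bound follows from Cauchy's formula on $|w|=1/2$, because $f$ and $f'$ are bounded on $|w|\le1/2$ uniformly over $\cS$.
\end{proof}

\begin{lemma}
The curve $\ln|y|$ of any regime of $UN$ is a uniform limit of such curves for regimes of $U(3N+1)$ with real coefficients and the same $\sigma,\omega$.
\end{lemma}
\begin{proof}
Take $f,P,\kappa$ from Lemma 1. Put $\varphi_0(\xi)=-i\omega\kappa P(\xi/\kappa)$, and let $\varphi_0^*$ be the polynomial with conjugate coefficients. Since $\IM c$ does not affect $|y|$, we may take $c=-\sigma+iH$ with $H$ large. Let
\[
\Theta(s)=\frac{\int_0^s v^N(1-v)^Ndv}{\int_0^1 v^N(1-v)^Ndv},\qquad s=\frac{a-\bar c}{c-\bar c},
\]
and set
\[
\varphi_H(a)=\varphi_0(a-c)\,\Theta(s)+\varphi_0^*(a-\bar c)\,\Theta(1-s).
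\]
This has degree at most $3N+1$. Its coefficients are real, because $\bar s=1-s$ for real $a$. Now $\Theta(s)+\Theta(1-s)=1$ and $\Theta(s)=O(s^{N+1})$, so for bounded $\xi$
\[
\varphi_H(c+\xi)=\varphi_0(\xi)+O(|\xi|^{N+1}/H).
\]
Lemma 2 applies to $f$ and the polynomial $\varphi_H(c+\kappa\xi)/(-i\omega\kappa)$, with $\delta=O(1/H)$. The regimes $c+\kappa r\tilde f(e^{i\omega\tau})$ solve (\ref{model}) with $\varphi=\varphi_H$. Their real parts have mean $-\sigma$ and converge uniformly to the original $\RE a$. Integration completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Suppose that $h$ is univalent. Replacing $z_n$ by $\rho^nz_n$, with $\rho<1$, replaces $X$ by its Poisson mean. As $\rho\to1$ this tends to $X$ in mean square, and uniformly if $X$ is continuous. Fix $\rho$ and put $f(w)=h(\rho w)/(\rho z_1)$ and $\kappa=i\omega\rho z_1$.

The function $F$ defined by $F(f(w))=wf'(w)$ is holomorphic near the closed Jordan region $f(\overline\D)$. By Runge's theorem it is a uniform limit of polynomials there. Their constant and linear terms may be corrected to $0$ and $\xi$. Lemma 2 gives elements of $\bigcup_N\cS_N$ that converge uniformly to $f$. Lemmas 1 and 3 then give the required regimes.

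Conversely, let curves with frequencies $\omega_j$ and coefficients $z_n^{(j)}$ converge to $x$. A finite mean square distance forces their damping factor to equal $\sigma$. By the Cauchy--Schwarz inequality, the Fourier amplitudes of their periodic parts converge to those of $X$, uniformly in the frequency.

Choose finitely many indices $n$ with $z_n\neq0$ and greatest common divisor $1$. For large $j$, each of these frequencies $n\omega$ is a multiple of $\omega_j$. Hence $\omega=m_j\omega_j$ with $m_j$ a positive integer. If $m_j\ge2$ along a subsequence, then $z_1^{(j)}\to0$ there, since $X$ has no component of frequency $\omega_j$. By (\ref{ratio}) all harmonics would tend to zero, which is impossible.

So $\omega_j=\omega$ for large $j$, and $z_n^{(j)}\to z_n$ with a bound independent of $n$ and $j$. The series $\sum nz_n^{(j)}w^n$ are univalent by Lemma 1 and converge locally uniformly to the non-constant function $h$. By Hurwitz's theorem, $h$ is univalent.
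\end{proof}

We turn to Theorem 2. The idea is that a ratio near $1$ forces the orbit to leave only a thin channel around the slit omitted by $k$. A polynomial needs a very high degree to behave differently on the two sides of that channel. The first step is to measure how thin it is. For $f\in\cS$ let
\[
Q_f(\xi)=[w^n]\,\frac{f(w)^2}{\xi^2(\xi-f(w))}=\sum_{m=2}^n\xi^{-m-1}\,[w^n]f(w)^m,
\]
where $[w^n]$ denotes the coefficient of $w^n$.

\begin{lemma}
If $f\in\cS$ and $\eta=1-|f_n|/n$, then
\begin{equation}
\iint_{\C\setminus f(\D)}|Q_f|\le\frac{\pi(n^2-|f_n|^2)}{n}\le2\pi n\eta ,
\label{area}
\end{equation}
the integral being taken with respect to area.
\end{lemma}
\begin{proof}
Let $E$ be the part of $\C\setminus f(\D)$ in $|\xi|\le R$. Put $\nu=\overline{Q_f}/|Q_f|$ almost everywhere on $E$, and $\nu=0$ elsewhere. For $|\lambda|<1$, the equation $\bar\partial\Phi=\lambda\nu\,\partial\Phi$ has a unique quasiconformal solution with $\Phi_\lambda(v)=v+O(1/v)$ at infinity. It depends holomorphically on $\lambda$, and \cite{AB}
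\[
\Phi_\lambda(v)=v+\frac\lambda\pi\iint_E\frac{\nu(\xi)}{v-\xi}+O(\lambda^2).
\]
As $\Phi_\lambda$ is conformal on $f(\D)$, the function
\[
\frac{\Phi_\lambda\circ f-\Phi_\lambda(0)}{\Phi_\lambda'(0)}
=f-\frac\lambda\pi\iint_E\frac{\nu(\xi)f^2}{\xi^2(\xi-f)}+O(\lambda^2)
\]
belongs to $\cS$. Its $n$-th coefficient is holomorphic in $\lambda$ and bounded by $n$. At $\lambda=0$ this coefficient has value $f_n$ and derivative $-\pi^{-1}\iint_E|Q_f|$. The Schwarz--Pick inequality bounds the modulus of the derivative by $(n^2-|f_n|^2)/n$. Now let $R\to\infty$.
\end{proof}

The weight can be computed on the slit. For $\xi=k(e^{i\theta})=-s$, with $s=1/(4\sin^2(\theta/2))$ and $0<\theta<\pi$, we have
\[
\frac{k(w)^2}{\xi^2(\xi-k(w))}=\frac1{s^2}\Big(\frac{w}{1-2w\cos\theta+w^2}-k(w)\Big).
\]
Thus $Q_k(-s)=-s^{-2}(n-\sin n\theta/\sin\theta)$, which is non-zero for $s>1/4$. Since $|ds|/s=\cot(\theta/2)\,d\theta$,
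\begin{equation}
\Big(\int_{1/4}^\infty|Q_k(-s)|^{1/2}ds\Big)^2=2nC_n .
\label{length}
\end{equation}

For a closed Jordan region $K$, let $g$ be the Green function of its exterior with pole at infinity, extended by zero on $K$. The Bernstein--Walsh inequality states that $|P|\le e^{Ng}\max_K|P|$ for every polynomial of degree at most $N$ \cite{Ransford}.

\begin{proof}[Proof of the upper bound in Theorem 2]
We show that there is no sequence of functions $f\in\cS_N$, with $N$ fixed or varying, such that
\begin{equation}
\eta=1-|f_n|/n\to0,\qquad \eta\ln N\le\gamma<C_n .
\label{contra}
\end{equation}
By (\ref{ratio}), this gives both $M_n(N)<1$ and $\liminf\,(1-M_n(N))\ln N\ge C_n$.

Suppose that such a sequence exists. Replace $f$ by $f(rw)/r$ with $r=1-\eta^2$. This multiplies $\eta$ by $1+O(\eta)$, so (\ref{contra}) persists with a slightly larger $\gamma$. Now $|f'|\le A\eta^{-6}$ on $\overline\D$. With $K=f(\overline\D)$, it follows that
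\begin{equation}
|P|\le A\eta^{-6}e^{Ng}\quad\text{on }\C .
\label{BW}
\end{equation}
After passing to a subsequence and rotating, $f\to k$ locally uniformly. Then $Q_f\to Q_k$ locally uniformly away from $0$, and each compact subset of $k(\D)$ eventually lies in $f(\D)$.

By (\ref{length}), we can fix $1/4<s_0<R$ such that
\[
L=\int_{s_0}^R|Q_k(-s)|^{1/2}ds\quad\text{satisfies}\quad L^2>2n\gamma .
\]
Fix also a small disc $B\subset\{1/4<|\xi|<s_0\}$, centred on the slit, with $Q_k\ne0$ on $\overline B$.

\emph{Step 1: the Green function is very small on $B$.} Let $\ell(s)$ be the length of the part of the circle $|\xi|=s$ outside $K$, and put $D(s)=\iint_{|\xi|<s}|\nabla g|^2$. Eventually $[0,R]\subset K$, so $g$ vanishes somewhere on each circle of radius $s\le R$. Let $\partial_t$ denote the derivative with respect to arc length on such a circle. Wirtinger's inequality, applied on each arc outside $K$, gives $\|g\|_2\le(\ell(s)/\pi)\|\partial_tg\|_2$. By Green's formula, for almost every $s\le R$,
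\[
D(s)=\int_{|\xi|=s}g\,\partial_sg\,|d\xi|
\le\frac{\ell(s)}\pi\|\partial_tg\|_2\|\partial_sg\|_2
\le\frac{\ell(s)}{2\pi}D'(s).
\]
Since $K$ contains $|\xi|\le1/4$, we have $g\le\ln4R$ on $|\xi|\le R$. Hence $D(R)\le2\pi\ln4R$, and
\begin{equation}
D(s_0)\le A\exp\Big(-2\pi\int_{s_0}^R\frac{ds}{\ell(s)}\Big).
\label{carleman}
\end{equation}
(If $\ell$ vanishes somewhere in $[s_0,R]$, then $D(s_0)=0$ by the maximum principle, and (\ref{small}) below is immediate.)

The points of $s_0\le|\xi|\le R$ outside $K$ lie within $o(1)$ of the slit. On them $|Q_f(\xi)|=(1+o(1))|Q_k(-|\xi|)|$. The Cauchy--Schwarz inequality and (\ref{area}) give
\[
L^2\le\int_{s_0}^R|Q_k(-s)|\,\ell(s)\,ds\int_{s_0}^R\frac{ds}{\ell(s)}
\le(1+o(1))\,2\pi n\eta\int_{s_0}^R\frac{ds}{\ell(s)} .
\]
Wirtinger's inequality also gives $\iint_{|\xi|<s_0}g^2\le4s_0^2D(s_0)$. Combining these bounds with (\ref{carleman}) and $N\le e^{\gamma/\eta}$, we obtain
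\begin{equation}
N\iint_Bg\le A\exp\Big(\frac1\eta\Big[\gamma-\frac{L^2}{2n}+o(1)\Big]\Big)\to0 .
\label{small}
\end{equation}

\emph{Step 2: the integrals of $\ln^+|P|$ over $B$ are bounded.} For $1/2\le r\le1$, Lemma 4 applied to $f(rw)/r$ reads, after a change of scale,
\[
r^{n-1}\iint_{\C\setminus f(r\D)}|Q_f|\le2\pi n\big(1-r^{n-1}(1-\eta)\big).
\]
As $|Q_f|$ is bounded below on $B$, the area of $B\setminus f(r\D)$ is at most $A(1-r+\eta)$. On $f(r\D)$, equation (\ref{P}) gives $|P|\le2(1-r)^{-3}$. Therefore
\[
\operatorname{area}\{\xi\in B:\ |P(\xi)|>2e^{3v}\}\le A(e^{-v}+\eta)\qquad(v\ge\ln2).
\]
Let $T=\ln(A\eta^{-6})$, with the constant of (\ref{BW}). Then $\ln^+|P|\le\min(\ln^+|P|,T)+Ng$. Integrate the distribution function of the first term up to level $T$, and use (\ref{small}) for the second. This gives
\[
\iint_B\ln^+|P|\le A(1+\eta T)+o(1)=O(1).
\]

\emph{Step 3: contradiction.} The function $\ln^+|P|$ is subharmonic. So the polynomials $P$ are uniformly bounded on the disc concentric with $B$ of half its radius. A subsequence converges there to a holomorphic function. Off the slit $f^{-1}\to k^{-1}$, and $wk'(w)=k\sqrt{1+4k}$. By (\ref{P}), the limit is thus $\xi\sqrt{1+4\xi}$, with the principal square root. This function jumps across the slit, which is a contradiction.
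\end{proof}

\begin{proof}[Proof of the lower bound in Theorem 2]
We construct a channel of adjustable width. Fix a strictly positive cosine polynomial $u(\theta)=\sum_m p_m\cos m\theta$, and put
\[
p(w)=\sum_mp_mw^m,\qquad \Lambda=\int_0^\pi\frac{d\theta}{u(\theta)} .
\]
For small $\epsilon>0$, the map $\psi(w)=we^{-\epsilon p(w)}$ is univalent on $|w|<2$, and its image contains $\overline\D$. It sends $\overline\D$ into $|v|\le e^{-\epsilon\min u}$. Hence
\[
f=e^{\epsilon p_0}\,k\circ\psi
\]
belongs to $\cS$ and is univalent near $\overline\D$. Let $K=f(\overline\D)$ and $\Gamma=e^{\epsilon p_0}(-\infty,-1/4]$.

\emph{Step 1: the $n$-th coefficient.} We have $f=k+\epsilon(p_0k-p\,wk')+O(\epsilon^2)$ locally uniformly in $\D$. We also have
\[
W_n(\theta)=n(n-1)+2\sum_{m=1}^{n-1}(n-m)^2\cos m\theta .
\]
Indeed, both sides vanish for $n=0,1$, and both have second difference $2\sin n\theta\cot(\theta/2)$ in $n$. It follows that
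\begin{equation}
f_n=n-\frac\epsilon\pi\int_0^\pi uW_n\,d\theta+O(\epsilon^2).
\label{fn}
\end{equation}

\emph{Step 2: the Green function on $\Gamma$.} Let $\zeta(\chi)$ solve $\zeta'=u(\zeta)$ with $\zeta(0)=0$. Then $\zeta(\Lambda)=\pi$ and $\zeta(\chi+2\Lambda)=\zeta(\chi)+2\pi$. So $\zeta$ extends holomorphically to a fixed strip about the real axis, where uniformly
\[
\zeta(\chi_1+i\chi_2)=\theta+i\chi_2u(\theta)+O(\chi_2^2),\qquad \theta=\zeta(\chi_1).
\]
Put $b=\epsilon(1-\sqrt\epsilon)$. We claim that, for small $\epsilon$, the meromorphic function
\[
Z(\chi)=e^{\epsilon p_0}k(e^{i\zeta(\chi)})
\]
takes no value in $K$ on the strip $|\IM\chi|<b$.

The function $k$ identifies only $v$ and $1/v$. If the claim failed, one of the points $v=e^{\pm i\zeta(\chi)}$ would therefore equal $\psi(w)$ with $|w|\le1$. Then $w=e^{\pm i\theta}+O(\epsilon)$, and
\[
-\ln|v|\ge\epsilon\RE p(w)=\epsilon u(\theta)+O(\epsilon^2).
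\]
But $\big|\ln|v|\big|=|\IM\zeta(\chi)|\le bu(\theta)+O(\epsilon^2)$. These bounds are incompatible for small $\epsilon$, which proves the claim.

Now $Z(0)=\infty$, and $Z$ maps $(0,\Lambda]$ onto $\Gamma$. By Lindel\"of's principle \cite{Ransford}, $g\circ Z$ is at least the Green function of the strip with pole at $0$. For real $\chi>0$ the latter is $\ln\coth(\pi\chi/4b)\ge2e^{-\pi\chi/(2b)}$. Hence
\begin{equation}
g\ge4\beta\ \text{ on }\Gamma,\qquad \beta=\tfrac12e^{-\pi\Lambda/(2b)} .
\label{beta}
\end{equation}

\emph{Step 3: polynomial approximation.} The function $F$ defined by $F(f(w))=wf'(w)$ extends holomorphically to $\C\setminus\Gamma$ by the formula
\[
F(\xi)=e^{\epsilon p_0}k'(v)\,w\psi'(w),\qquad v=k^{-1}(e^{-\epsilon p_0}\xi),\quad w=\psi^{-1}(v).
\]
From $k'(v)=(1+v)/(1-v)^3$ we get
\[
|F(\xi)|\le A(1+|\xi|)^{3/2},\qquad \max_K|\xi|\le A\epsilon^{-2},\qquad \min_{\overline\D}|f'|\ge\epsilon/A .
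\]
The set $\{g\le2\beta\}$ avoids $\Gamma$ by (\ref{beta}), and it lies in $|\xi|\le e\max_K|\xi|$. So $F$ is holomorphic near this set and is bounded on it by $A\epsilon^{-3}$.

Let $\Psi$ map $|v|>1$ conformally onto the exterior of $K$, fixing infinity. The Faber expansion \cite{Gaier} is $F=\sum_{m\ge0}c_mT_m$ on $K$, where $T_m$ is a polynomial of degree $m$ and
\begin{align*}
c_m&=\frac1{2\pi i}\oint_{|v|=e^{2\beta}}\frac{F(\Psi(v))}{v^{m+1}}\,dv,\\
T_m(\xi)&=\frac1{2\pi i}\oint_{|v|=e^{\beta}}\frac{v^m\Psi'(v)}{\Psi(v)-\xi}\,dv\qquad(\xi\in K).
\end{align*}
Koebe's one-quarter theorem gives $|\Psi(v)-\xi|\ge(|v|-1)|\Psi'(v)|/4$ for $\xi\in K$. Thus $|T_m|\le A\beta^{-1}e^{m\beta}$ on $K$, while $|c_m|\le A\epsilon^{-3}e^{-2m\beta}$. The partial sum $P$ of degree at most $N$ therefore satisfies
\begin{equation}
\max_K|P-F|\le A\epsilon^{-3}\beta^{-2}e^{-N\beta}.
\label{faber}
\end{equation}

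\emph{Step 4: choice of the parameters.} Fix $t>0$. For large $N$, take
\[
\epsilon=\frac{(1+t)\pi\Lambda}{2\ln N}.
\]
Then $\beta=N^{-1/(1+t)+o(1)}$, and the bound (\ref{faber}) is smaller than every power of $\epsilon$. Subtract $P(0)+(P'(0)-1)\xi$ from $P$. By Cauchy's estimate on $|\xi|\le1/4$, this enlarges the bound by a factor of at most $A\epsilon^{-2}$. So Lemma 2 applies with $\delta=\epsilon^2$, and gives $\tilde f\in\cS_N$ with $\tilde f_n=f_n+O(\epsilon^2)$. From (\ref{ratio}) and (\ref{fn}),
\[
\limsup_{N\to\infty}\,(1-M_n(N))\ln N\le\frac{1+t}{2n}\int_0^\pi\frac{d\theta}u\int_0^\pi uW_n\,d\theta .
\]
Let $u$ tend uniformly to $(W_n+t)^{-1/2}$, and then let $t\to0$. The right side tends to $C_n$, which proves (\ref{law}).

Finally, Lemma 1 shows that prescribing $\sigma$ and $\omega$ does not change $M_n(N)$. By Lemma 3, the supremum for real coefficients lies between $M_n(\lfloor(N-1)/3\rfloor)$ and $M_n(N)$. Both have the asymptotic form (\ref{law}).
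\end{proof}

\section{Discussions}
The two classes of \cite{BPP} are a boundary case of the present description. Let $\varphi=b_0+b_1a+b_2a^2$ be real, with $b_2>0$ and $b_1^2<4b_0b_2$. Then $v=y^{b_2}$ solves $v''+b_1v'+b_0b_2v=0$. A non-real value of $a(0)$ that is not a zero of $\varphi$ gives
\begin{equation}
|y|\propto e^{-\sigma\tau}\big[\cos^2(\Omega\tau-\gamma)+\sinh^2\mu\big]^{1/(2b_2)},
\label{quad}
\end{equation}
where $\sigma=b_1/(2b_2)$, $\Omega^2=b_0b_2-b_1^2/4$, and $\gamma$ and $\mu>0$ are constants of integration. Here $\omega=2\Omega$ and $|z_n/z_1|=e^{-2(n-1)\mu}/n$. The singular curves of \cite{BPP} are recovered as $\mu\to0$. Every member of $\cS_2$ has the form $w/(1-\lambda w)$ with $|\lambda|<1$, so $M_n(2)=1/n$ exactly. A larger harmonic therefore requires terms beyond the quadratic one.

Equation (\ref{dict}) identifies the origin of damping at every order. It is the real part of the zero $c$ of $\varphi$ enclosed by the orbit. Conversely, the coordinate used in Lemma 1 shows that every simple zero with purely imaginary $\varphi'(c)$ is surrounded by regimes. Constant amplitude thus occurs exactly when such a zero lies on the imaginary axis. In the real quadratic class this means $b_1=0$, as found in \cite{BPP}. At higher orders $b_1$ loses this role. For example, $\varphi=1+a^2+\lambda a(1+a^2)^2$ has $b_1=\lambda$, but $\varphi(i)=0$ and $\varphi'(i)=2i$. It supports sustained oscillations for every real $\lambda$.

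Theorem 1 can be applied to a waveform before any coefficient is fitted. For two harmonics, $X=\cos\omega\tau+q\cos(2\omega\tau+\theta)$, we have $h=w+2qe^{i\theta}w^2$. This waveform is attainable exactly when $|q|\le1/4$. A smooth waveform whose specific growth rate has one maximum and one minimum per cycle is always attainable. Indeed, $X'=\omega\RE\big(ih(e^{i\omega\tau})\big)$, so $\RE(ih)$ is monotone on two complementary arcs of the circle. This is a classical sufficient condition for univalence, known as convexity in one direction \cite{Robertson}. On the other hand, a waveform in which some harmonic of $\ln|y|$ exceeds the fundamental cannot be approached, however many terms are kept.

Theorem 2 measures what is gained by adding terms. Since $W_2=4\cos^2(\theta/2)$ and $W_3=4(1+\cos\theta)^2$,
\[
M_2(N)=1-\frac{4+o(1)}{\ln N},\qquad M_3(N)=1-\frac{2\pi^2/3+o(1)}{\ln N}.
\]
Equivalently, the least order at which $|z_n/z_1|\ge1-\eta$ can occur is
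\[
N=\exp\Big(\frac{C_n+o(1)}{\eta}\Big)\qquad(\eta\to0).
\]
By the equality case of de Branges' theorem, if one ratio $|z_n/z_1|$ tends to $1$, then so does every other. The waveforms concerned are therefore those dominated by a short burst in each cycle. The hierarchy can approach them, but only at extremely high order.

The scope of these statements should be kept in view. They concern the modulus $|y|$, with $\IM a$ acting as a second internal variable. Theorem 2 concerns regimes that stay finite; it does not cover real solutions continued through $a=\infty$. The law (\ref{law}) is asymptotic for fixed $n$, and no rate is claimed for its $o(1)$ term. Finally, the regimes come in continuous families, so their amplitude is set by the initial condition and not by attraction to a limit cycle.

\section{Conclusions}
Smooth oscillatory growth has been analysed in the phenomenological classes of all orders. A sustained or damped waveform can be reproduced to arbitrary accuracy precisely when the series $\sum nz_nw^n$ is univalent, and real phenomenological coefficients suffice for this. The damping factor and the frequency are determined by a single zero of $\varphi$. The largest relative harmonic is $1/n$ in the quadratic class and $1-(C_n+o(1))/\ln N$ at high order, with $C_n$ given by (\ref{Cn}). These results provide a test of whether an observed cycle is compatible with the scheme, and the asymptotically exact order needed to reach harmonics close to the largest possible size.

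\end{document}
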